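# The Cynk–van Straten degeneration from two Legendre pencils

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cynk and van Straten constructed a degeneration of Calabi–Yau threefolds with $h^{1,2}=1$ whose monodromy has order two and whose central fibre is birational to a rigid Calabi–Yau threefold. We give a short proof of their full theorem, using a Kummer fibration built from two Legendre pencils. Near its critical locus the family is given by the single equation $t=xy-(w^3-w)z^2$. The Hodge numbers come from counting fibre components, and the monodromy from four $3$-cycles.

## 1. Introduction

Let $\Delta=\{|t|<1\}\subset\mathbb C$ and $\Delta^*=\Delta\setminus\{0\}$. A *Calabi–Yau threefold* is a smooth projective threefold with trivial canonical bundle and $h^1(\mathcal O)=h^2(\mathcal O)=0$. As in [CvS], a *line* is a smooth rational curve. A *pinch point* is a threefold singularity isomorphic to $xy=wz^2$. Homology and cohomology have rational coefficients.

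**Theorem** (Cynk–van Straten [CvS]). *There is a flat projective family of threefolds $f:\mathcal Y\to\Delta$ such that:*

1. *$\mathcal Y$ is a smooth fourfold;*
2. *for $t\ne0$, the fibre $Y_t$ is a Calabi–Yau threefold with $h^{1,1}=41$ and $h^{1,2}=1$;*
3. *the singular locus of $Y_0$ is a line $L$, and $Y_0$ is double along $L$ with exactly four pinch points;*
4. *the double cover $E\to L$ branched at the pinch points has $j(E)=1728$;*
5. *the blow-up $Z_0$ of $Y_0$ along $L$ is a Calabi–Yau threefold with $h^{1,1}=46$ and $h^{1,2}=0$;*
6. *the monodromy on $H^i(Y_t)$ over $\Delta^*$ is trivial for $i\neq3$ and has order two for $i=3$.*

### Previous work

The proof in [CvS] resolves a family of double covers of $\mathbb P^3$ branched along eight planes. It has three computational inputs:

- the last blow-up is analysed with the program Singular;
- the Hodge numbers are taken from Meyer's tables [M];
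- the monodromy is read from the series solutions of a fourth-order Picard–Fuchs operator determined in [CvS2].

Chmiel and Oczko [CO] carry the same construction to mixed characteristic, quoting the Betti numbers. Oczko [O] recovers the double line and its pinch points by following the branch divisor through a sequence of blow-ups with a diagram calculus. I know of no other proof of the whole theorem.

The last section of [CvS] observes that the family is birational to a Kummer fibration in which singular fibres collide. It suggests that the degeneration might be analysed in that way, and I follow this suggestion.

Fibre products of rational elliptic surfaces, their small resolutions, and the computation of their Hodge numbers from fibre components go back to Schoen [S]. For their Kummer quotients see Cynk–Meyer [CM] and Kapustka–Kapustka [KK], and for non-reduced fibres see Burek–Cynk [BC]. No result from any of these papers is assumed below.

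### What is new

The statement is that of [CvS]; the contribution is the proof. We construct a model of

$$u^2=(s+1-t)\;w(w-1)(w-s)\;v(v-1)(v-s^2) \tag{1}$$

in which **no blow-up touches the locus where the degeneration occurs**. Near that locus the total space is just a fibre product of two surfaces, so one substitution gives its equation.

This equation yields parts 1, 3 and 4 and the $(-1)$-eigenspace of the monodromy. The Hodge numbers come from a short count. All three computational inputs disappear, and no limit mixed Hodge structure or spectral sequence takes their place. Section 7, which the proof does not need, shows that (1) is birational to the original example.

Besides general textbook material, we use four classical facts.

**(A)** On a minimal elliptic surface with section, the smooth part of a fibre of type $I_n$ is the group $\mathbb C^*\times\mathbb Z/n$. The second factor numbers the components $C_j$ in cyclic order.

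**(B)** Let $A_1,A_2$ be non-isogenous elliptic curves over an algebraically closed field of characteristic $0$. The Kummer surface of $A_1\times A_2$ has Picard number $18$. A rational basis consists of the sixteen exceptional curves and the images of $A_1\times0$ and $0\times A_2$.

**(C)** If two elliptic curves over $\mathbb C(s)$ are geometrically isogenous, their $j$-invariants have the same set of poles. This is the isogeny invariance of potential good reduction.

**(D)** The vanishing sphere of a surface node has self-intersection $-2$.

## 2. Two elliptic surfaces

Put $a=t-1$. For $t\in\Delta$ we have $a\ne0,1$, and $a=-1$ exactly when $t=0$. Consider the surfaces

$$S_t:\ \eta^2=(s-a)\,w(w-1)(w-s),\qquad\quad R:\ \xi^2=v(v-1)(v-s^2).$$

More precisely, these are the minimal resolutions of the double covers of $\mathbb P^1\times\mathbb P^1$ branched along the curves

$$\{w=0,1,\infty\}\cup\{w=s\}\cup\{s=a\}\qquad\text{and}\qquad\{v=0,1,\infty\}\cup\{v=s^2\}.$$

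Both curves have bidegree $(4,2)$. The first has seven nodes: one over each of $s=0,1,\infty$ and four over $s=a$. The second has nodes over $s=\pm1$ and tacnodes over $s=0,\infty$.

Hence both surfaces are elliptic over the $s$-line, with zero sections $w=\infty$ and $v=\infty$. By the double cover formula, the canonical class of each is minus a fibre. The singular fibres are as follows, with $I_0$ denoting a smooth fibre.

| $s$ | $0$ | $\infty$ | $1$ | $a$ (for $t\ne0$) | $-1$ (for $t\neq0$) | $-1$ (for $t=0$) |
|---|---|---|---|---|---|---|
| $S_t$ | $I_2$ | $I_2$ | $I_2$ | $I_0^*$ | $I_0$ | $I_0^*$ |
| $R$ | $I_4$ | $I_4$ | $I_2$ | $I_0$ | $I_2$ | $I_2$ |

The seven nodes form disjoint sections over $\Delta$. Blowing them up and then taking the double cover gives a *smooth* projective family $\mathcal S\to\Delta$ with fibres $S_t$. Let $\Lambda_t\subset S_t$ be the double component of the $I_0^*$ fibre. It is the ramification curve over $\{s=a\}$.

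On both surfaces the covering involution is the fibrewise map $-1$. By (A), on a fibre $I_{2k}$ it sends $C_j$ to $C_{-j}$ and exchanges the two nodes on $C_0$. It therefore fixes no node, fixes exactly four points of the fibre, and has $k+1$ orbits on the components. We obtain:

- The fixed locus in $R$ consists of the four sections $v=0,1,\infty,s^2$. They are disjoint, because the fixed locus of an involution is smooth.
- The fixed locus in $S_t$ is the ramification curve. It consists of five disjoint lines, namely four sections and $\Lambda_t$. The involution preserves every fibre component of $S_t$.

## 3. The family

Let $\mathcal X=\mathcal S\times_{\mathbb P^1}R$, with the involution $\iota=(-1,-1)$. Its fibre $X_t\subset S_t\times R$ is the preimage of the diagonal of $\mathbb P^1\times\mathbb P^1$. This is a connected anticanonical divisor, so $\omega_{X_t}$ is trivial.

The map $\mathcal X\to\Delta$ is smooth at $(p,q)\in X_t$ unless both $p\in S_t$ and $q\in R$ are critical points of $s$. By the table, its non-smooth locus consists of:

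- $8+8+4=20$ points in each $X_t$, lying over $s=0,\infty,1$, near which $\mathcal X$ is the constant family of nodes $x_1x_2=y_1y_2$;
- two disjoint lines $\Lambda_0\times\{q\}$ and $\Lambda_0\times\{q'\}$ in $X_0$, where $q,q'$ are the nodes of the fibre of $R$ over $-1$.

The involution $\iota$ has no fixed point on this locus, and it exchanges the two lines. We now make two blow-ups, neither of which meets these lines.

**First blow-up.** For $b\in\{0,\infty,1\}$, let $D_b\subset\mathcal S$ be the family of identity components of the fibres over $b$. Let $D_b'\subset R$ be the union of the even-numbered components over $b$.

The divisor $\bigcup_b D_b\times D'_b$ of $\mathcal X$ is $\iota$-invariant. Each node of a fibre $I_{2k}$ lies on exactly one even-numbered component. So at each of the twenty nodes this divisor is given by $x_1=y_1=0$, and elsewhere it is Cartier.

Its blow-up $\mathcal W\to\mathcal X$ is therefore a simultaneous small resolution. It replaces each of the twenty nodes by a line and changes nothing else. The sheaves $\omega_{W_t}$ are trivial, and $\iota$ lifts to $\mathcal W$.

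**Second blow-up.** The fixed locus of $\iota$ in $W_t$ is

$$F_t=\operatorname{Fix}(S_t)\times_{\mathbb P^1}\operatorname{Fix}(R).$$

It consists of four disjoint copies of $\operatorname{Fix}(S_t)$, hence of twenty disjoint lines. Sixteen of these are sections, and four lie over $s=a$. Let $\mathcal F=\bigcup_tF_t$ and define

$$f:\ \mathcal Y=(\operatorname{Bl}_{\mathcal F}\mathcal W)/\iota\longrightarrow\Delta .$$

This morphism is projective, because fibre products, blow-ups and finite quotients preserve projectivity.

Near a point of $\mathcal F$ there are coordinates in which $\iota(z_1,z_2,z_3,t)=(-z_1,-z_2,z_3,t)$. Over this neighbourhood $\mathcal Y$ is covered by the chart $(z_1^2,\,z_2/z_1,\,z_3,\,t)$ and the symmetric one. So $f$ is smooth there.

A generator of $\omega_{W_t}$ is unique up to a scalar, so it is an eigenvector of $\iota$. Evaluating at a fixed point shows that it is invariant. Since $d(z_1^2)\wedge d(z_2/z_1)=2\,dz_1\wedge dz_2$, it descends to a generator of $\omega_{Y_t}$.

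Let $L\subset Y_0$ be the common image of the two lines. We have proved the following.

**Lemma 1.** *The morphism $f$ is projective and is smooth outside $L$. Every $\omega_{Y_t}$ is trivial. An analytic neighbourhood of $L$ in $\mathcal Y$ is isomorphic over $\Delta$ to a neighbourhood of $\Lambda_0\times\{q\}$ in $\mathcal X$.*

## 4. The central fibre

We use $w$ as a coordinate on $L\cong\Lambda_0$.

**Lemma 2.** *On a neighbourhood of $L\setminus\{\infty\}$ in $\mathcal Y$ there are coordinates $(w,x,y,z)$ in which $L=\{x=y=z=0\}$ and*

$$f=xy-(w^3-w)z^2. \tag{2}$$

*Near $w=\infty$ the same holds with the coordinate $w'=1/w$ and the coefficient $w'-w'^3$ in place of $w^3-w$.*

*Proof.* Put $P=w(w-1)(w-s)$. Along $\{s=a\}$, the double cover $\eta^2=(s-a)P$ has nodes at the simple zeros of $P$. The chart of its resolution containing $\Lambda_t\setminus\{\infty\}$ is given by $\eta=zP$. Thus near this curve $\mathcal S$ is

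$$s+1-t=z^2\,w(w-1)(w-s),\qquad \Lambda_t=\{z=0\}.$$

Near $q$ choose coordinates $x_0,y$ on $R$ with $s+1=x_0y$. Eliminating $s$ and $t$ shows that $(w,x_0,y,z)$ are coordinates on $\mathcal X$, and that

$$t=x_0y-z^2w(w-1)(w+1-x_0y)=x_0y\,\bigl(1+z^2w(w-1)\bigr)-(w^3-w)z^2 .$$

The factor $1+z^2w(w-1)$ equals $1$ on $L$. Absorbing it into $x_0$ gives (2).

At infinity put $w=1/w'$ and $z=w'^2z'$. The chart becomes $s+1-t=z'^2w'(1-w')(1-sw')$, and the same substitution gives

$$t=x_0y\,\bigl(1+z'^2w'^2(1-w')\bigr)-(w'-w'^3)z'^2 .\qquad\square$$

**Proof of parts 1, 3 and 4.** By Lemmas 1 and 2, $\mathcal Y$ is a smooth connected fourfold. The function $f$ is nonconstant, hence flat.

By (2), $Y_0$ is singular exactly along $L$, with multiplicity two. It has transversal type $A_1$ except at $w=0,1,-1,\infty$. At those four points the coefficient of $z^2$ has a simple zero, so they are pinch points. Thus $E$ is the curve

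$$E:\ \mu^2=w^3-w,$$

and $j(E)=1728$. $\square$

**The blow-up $Z_0$.** Equation (2) is homogeneous in $(x,y,z)$. So the exceptional divisor of $Z_0\to Y_0$ is the conic bundle $Q\to L$ given by $xy=(w^3-w)z^2$, where now $(x:y:z)\in\mathbb P^2$. For the same reason, near each point of $Q$ the threefold $Z_0$ is locally the product of $Q$ with a disc.

The four zeros of the coefficient are simple, so $Q$ is a smooth rational surface and $Z_0$ is smooth. Exactly four of the conics are line pairs, so $Q$ has Euler number $e(Q)=8$.

Let $\pi$ be the blow-up of $\mathcal Y$ along $L$, with exceptional divisor $\Pi$. Its canonical class is $\pi^*K_{\mathcal Y}+2\Pi$, while $Z_0=\pi^*Y_0-2\Pi$. By adjunction, $\omega_{Z_0}$ is the pull-back of $\omega_{Y_0}$, so it is trivial.

## 5. Hodge numbers

Let $V$ be either $Y_t$ with $t\neq0$, or $Z_0$. We know that $V$ is smooth and projective with trivial canonical bundle. The general fibre of $s:V\to\mathbb P^1$ is a Kummer K3 surface.

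**$V$ is Calabi–Yau.** The map $s$ has a section, because each of the sixteen horizontal exceptional divisors is a $\mathbb P^1$-bundle over $\mathbb P^1$. Let $V^\circ$ be the union of the smooth fibres. These fibres are simply connected, so $\pi_1(V^\circ)$ is generated by loops in the section.

Such loops are contractible in $V$, and $\pi_1(V^\circ)\to\pi_1(V)$ is onto. Hence $V$ is simply connected and $h^1(\mathcal O_V)=0$. Serre duality gives $h^2(\mathcal O_V)=0$. In particular,

$$H^2(V)=\operatorname{Pic}(V)\otimes\mathbb Q,\qquad e(V)=2(h^{1,1}-h^{1,2}).$$

**The Picard number.** Let $A_1,A_2$ be the generic fibres of $S_t$ and $R$, which are elliptic curves over $K=\mathbb C(s)$. Their Legendre parameters are $s$ and $s^2$. So $j(A_2)$ has a pole at $s=-1$ and $j(A_1)$ does not. By (C), they are not geometrically isogenous. The eighteen curves in (B) are defined over $K$, so the generic fibre $V_K$ has Picard number $18$.

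The restriction $\operatorname{Pic}V\to\operatorname{Pic}V_K$ is onto, and its kernel is generated by fibre components. A rational function with vertical divisor is a function of $s$. So the only relations among these components say that any two whole fibres are equivalent. If the fibre over $b$ has $m_b$ components, we obtain the Shioda–Tate formula

$$h^{1,1}(V)=18+1+\sum_b(m_b-1).$$

To find $m_b$, multiply the number of components in the fibre of $S_t$ by the number of orbits of components in the fibre of $R$. Then add the exceptional divisors lying over $b$. There are four of these over $s=a$, and for $Z_0$ there is also $Q$.

| $b$ | $0$ | $\infty$ | $1$ | $a$ (for $Y_t$) | $-1$ (for $Y_t$) | $-1$ (for $Z_0$) |
|---|---|---|---|---|---|---|
| $m_b$ | $2\cdot3$ | $2\cdot3$ | $2\cdot2$ | $5\cdot1+4$ | $1\cdot2$ | $5\cdot2+4+1$ |

Therefore

$$h^{1,1}(Y_t)=19+5+5+3+8+1=41,\qquad h^{1,1}(Z_0)=19+5+5+3+14=46 .$$

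**The Euler number.** A fibre of $X_t\to\mathbb P^1$ with a smooth elliptic factor has Euler number zero. Since $e(I_n)=n$ and $e(I_0^*)=6$,

$$e(X_t)=8+8+4=20\quad(t\neq0),\qquad e(X_0)=20+12=32 .$$

The small resolution adds $20$. The fixed locus $F_t$ has Euler number $40$ and is replaced by a $\mathbb P^1$-bundle over it, while $\iota$ acts freely on its complement. So for every $t$,

$$e(Y_t)=\tfrac12\bigl(e(X_t)+20-40\bigr)+80 .$$

This gives $e(Y_t)=80$ for $t\neq0$, and $e(Y_0)=86$. Finally, $e(Z_0)=86-e(L)+e(Q)=92$.

Hence $h^{1,2}(Y_t)=41-40=1$ and $h^{1,2}(Z_0)=46-46=0$. **This proves parts 2 and 5.** $\square$

## 6. Monodromy

Fix a small $t\neq0$, and let $T$ denote the monodromy.

**Degrees other than 3.** By Section 5, $H^2(Y_t)$ is spanned by the eighteen horizontal divisors and the fibre components. The four sections and the fibre components of $S_t$ are each defined individually over all of $\Delta$, and $R$ does not depend on $t$. So each spanning divisor is the restriction of a divisor on $f^{-1}(\Delta^*)$.

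Hence $T=1$ on $H^2$, and by duality on $H^4$. It is also trivial on $H^0$ and $H^6$, and $H^1=H^5=0$.

**Degree 3.** We have $b_3(Y_t)=4$ and $b_3(Z_0)=2$. We will find two invariant and two anti-invariant classes in $H_3(Y_t)$. (The count $4=2+2$ is also used, within a weight spectral sequence, in [CO].) The intersection form on $H_3$ is alternating, so two classes with nonzero intersection number are linearly independent.

*Two invariant classes.* The Thom isomorphism gives

$$H_3(Z_0,Z_0\setminus Q)\cong H_1(Q)=0.$$

So $H_3(Z_0\setminus Q)\to H_3(Z_0)$ is onto. By Poincaré duality on $Z_0$, there are two $3$-cycles in $Z_0\setminus Q=Y_0\setminus L$ with nonzero intersection number.

Choose a relatively compact open set $U\subset Y_0\setminus L$ containing them. Since $f$ is a submersion along $Y_0\setminus L$, the inclusion of $U$ extends to a $C^\infty$ open embedding $U\times\{|t|<\varepsilon\}\to\mathcal Y$ over the disc. This embedding carries the two cycles to $T$-invariant classes in $H_3(Y_t)$ and preserves their intersection number. Hence

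$$\dim\ker(T-1)\geq2 .$$

*Two anti-invariant classes.* Choose loops $\gamma_1,\gamma_2$ on $E$ with $\gamma_1\cdot\gamma_2=1$ that avoid the four ramification points. In the complement of those points, choose a relatively compact open set $G$ that contains both loops and is invariant under $\mu\mapsto-\mu$.

Let $B\subset\mathbb C^3$ be a small ball about the origin. In the coordinates of Lemma 2, define

$$\varphi:G\times B\to\mathcal Y,\qquad\bigl((w,\mu),(x,y,\zeta)\bigr)\longmapsto(w,\,x,\,y,\,\zeta/\mu).$$

This is an unramified double cover of an open subset of $\mathcal Y$. Its deck transformation is $\sigma:(\mu,\zeta)\mapsto(-\mu,-\zeta)$. By (2),

$$f\circ\varphi=xy-\zeta^2 .$$

Thus $\varphi^{-1}(Y_t)$ is the product of $G$ with the Milnor fibre of a surface node. The vanishing sphere of this node is

$$\delta=\bigl\{\sqrt t\,(\alpha,\bar\alpha,ir)\ :\ \alpha\in\mathbb C,\ r\in\mathbb R,\ |\alpha|^2+r^2=1\bigr\}.$$

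Orient $\delta$ and put $c_k=\varphi_*(\gamma_k\times\delta)\in H_3(Y_t)$ for $k=1,2$.

When $t$ goes once around $0$, the root $\sqrt t$ changes sign. So $\delta$ returns to itself by the antipodal map, which reverses the orientation of a $2$-sphere. Hence $Tc_k=-c_k$.

The map $\sigma$ acts as $-1$ on $H_1(E)$ and as a reflection on $\delta$. Using (D), we get

$$c_1\cdot c_2=(\gamma_1\cdot\gamma_2)(\delta\cdot\delta)+(\gamma_1\cdot\sigma\gamma_2)(\delta\cdot\sigma\delta)=1\cdot(-2)+(-1)\cdot2=-4\neq0 .$$

Hence

$$\dim\ker(T+1)\ge2 .$$

Since $b_3(Y_t)=4$, the monodromy on $H_3(Y_t)$, and so on $H^3(Y_t)$, is $\operatorname{diag}(1,1,-1,-1)$. **This proves part 6 and completes the proof of the theorem.** $\blacksquare$

## 7. Two complements

**Semistable reduction.** The corollary stated in [CvS] follows as it does there. The blow-up of $\mathcal Y$ along $L$ has the normal crossing central fibre $Z_0+2\Pi$, given locally by $t=gh^2$. Substitute $t=\tau^2$ and normalise. The result is smooth, with local equation $\tau=(\tau/h)\cdot h$.

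This family is semistable and has trivial monodromy. Its central fibre has two components. One is the rigid Calabi–Yau threefold $Z_0$. The other is the double cover of the $\mathbb P^2$-bundle $\Pi$ branched along $Q$, which is a quadric bundle over $L$ with smooth total space.

**Comparison with the double octic.** The family of [CvS] is

$$u^2=x_1x_2(x_1+x_2)x_4\cdot x_3(x_2+x_3+x_4)\bigl(x_1+x_2+x_3+(t-1)x_4\bigr)(x_1+2x_2+x_3+tx_4).$$

In the affine chart $x_2+x_4=1$, make the birational change of variables

$$s=x_1+x_2+(t-1)x_4,\qquad w=\frac{x_1+x_2}{x_2},\qquad v=\frac{s(x_3+s)}{x_3+1}.$$

The last four linear factors become $x_3$, $x_3+1$, $x_3+s$ and $x_3+s+1$. Moreover,

$$(s-a)\,w(w-1)(w-s)=\frac{(s-a)^2}{x_2^4}\;x_1x_2(x_1+x_2)x_4,$$

$$v(v-1)(v-s^2)=-\frac{s^2(s-1)^2}{(x_3+1)^4}\;x_3(x_3+1)(x_3+s)(x_3+s+1).$$

So the octic and the right side of (1) differ by a square. Equation (1) describes $X_t/\iota$ birationally, with $u=\eta\xi$. Hence each $Y_t$ is birational to the double octic of [CvS] with the same parameter $t$.
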